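# Orponen's radial projection theorem without the Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a compactly supported measure on $\mathbb R^d$ with finite $s$-energy, where $d-1<s<d$. We give a short elementary proof that the radial projections of $\mu$ lie in $L^p$, for some $p>1$, outside a set of centres of dimension at most $2(d-1)-s$. The proof computes the probability that two points lie in the same random tube, and then applies the variance formula and Hölder's inequality.

## 1. Introduction

Throughout, $d\ge2$, $n=d-1$ and $n<s<d$. The measure $\mu$ is a compactly supported Radon measure on $\mathbb R^d$ with
$$I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)<\infty .$$
(For $s\ge d$, only the zero measure has finite energy.) Let $\sigma$ be the uniform probability measure on $S^n$, and let $\pi_x(y)=(y-x)/|y-x|$. Since $\mu$ has no atoms, the image measure $\pi_x\mu$ is defined for every $x$. Put
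$$\mathcal S_p(\mu)=\{x\in\mathbb R^d:\ \pi_x\mu\text{ does not have a density in }L^p(\sigma)\}.$$

Orponen [O1] proved that
$$\dim_{\rm H}\big(\mathcal S_p(\mu)\setminus\operatorname{spt}\mu\big)\le 2n-s+\delta(p),\qquad\text{where }\delta(p)\to0\text{ as }p\searrow1 .$$
In particular, $\pi_x\mu\ll\sigma$ for all $x\notin\operatorname{spt}\mu$ outside a set of dimension at most $2n-s$. This bound is sharp. It improved the bound $2n+1-s$ of Peres and Schlag [PS], and extended to measures the results for sets in [MO, O2].

We prove the theorem in the following form, which has $\delta(p)=0$ for all $p$ near $1$. It therefore contains both of Orponen's statements.

**Theorem 1.** *If $1<p<\dfrac{2n}{3n-s}$, then $\dim_{\rm H}\mathcal S_p(\mu)\le 2n-s$.*

### Previous proofs

Orponen's proof gives $\delta(p)=(p-1)(2n-s)$ in this range of $p$. It smooths the measures and converts radial projections into orthogonal ones by an integral identity. It then combines a Sobolev trace inequality, two duality arguments and Kaufman's estimate.

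The simplest proof I know of is due to Liu [L, Section 5]. It also gives the best earlier result I know under the energy hypothesis: the bound in Theorem 1 follows from his estimate. After smoothing, Liu linearises the mixed norm and applies Cauchy–Schwarz in fractional Sobolev spaces on each hyperplane. This step rests on Plancherel's theorem, the Fourier slice theorem, polar coordinates over the Grassmannian, and the Fourier formula for Riesz energies in both $\mathbb R^d$ and $\mathbb R^n$. He concludes with Hölder's inequality and Kaufman's integral.

The recent treatments in [BIY, Lemma 6.7] and [CFLQX, Section 3] adapt Orponen's argument and also use the Fourier energy formula.

### What is new

The main contribution is the proof in Section 2. It needs no Fourier analysis, no Sobolev spaces, no reduction to smooth measures and no form of Orponen's identity. One computation with surface measure on the sphere, Lemma 2, supplies the estimates for both $\mu$ and the measure on the centres.

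Apart from basic integration theory, the only result quoted is the following, which the earlier proofs also need [M, Chapter 8].

**Frostman's lemma.** *A Borel set of Hausdorff dimension greater than $t>0$ carries a compactly supported probability measure $\nu$ with $I_t(\nu)<\infty$ and $\nu(B(z,\rho))\le C\rho^t$ for all $z$ and $\rho$.*

Section 3 is not needed for Theorem 1. It recovers Orponen's quantitative inequality and widens Liu's range of $p$ when $d\ge3$. It also shows that the threshold in Theorem 1 is sharp when $d=2$.

Several ideas are borrowed.

- Exchanging the average over centres with the average over directions comes from [MO, O1].
- Averaging one pair of points at a time is Kaufman's method [K], and the first estimate in Lemma 2 is classical.
- Step 1 is a Euclidean version of the second-moment count of point–line incidences in finite planes (see [MP]).
- Step 2 is a single-scale counterpart of Liu's use of Hölder's inequality, with the same exponents.

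## 2. Proof of Theorem 1

We may assume that $\mu$ is a probability measure. Fix $t\in(2n-s,n)$ and put
$$p=\frac{2n}{n+t}\in(1,2).$$
It suffices to prove that $\dim_{\rm H}\mathcal S_p(\mu)\le t$. Indeed, $\mathcal S_p(\mu)$ grows with $p$, and $p\nearrow 2n/(3n-s)$ as $t\searrow2n-s$. Implicit constants in this section depend only on $d$, $s$ and $t$.

### Random tubes

Let $P:\mathbb R^d\to\mathbb R^n$ delete the last coordinate. Choose $g\in O(d)$ and $b\in[0,1)^n$ uniformly and independently. We write $\mathbb P$, $\mathbb E$ and $\|\cdot\|_q$ for probability, expectation and the $L^q$ norm with respect to this choice.

For $j\ge0$, pull back the dyadic cubes of side $2^{-j}$ in $\mathbb R^n$ under the map $y\mapsto Pgy+b$. This gives a partition $\mathcal T_j$ of $\mathbb R^d$ into parallel tubes. Each tube of $\mathcal T_j$ is the union of $2^n$ tubes of $\mathcal T_{j+1}$, its children. The tube containing a given point $x$ is
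$$T_j(x)=\{y:\ Pg(y-x)\in Q\},$$
where $Q=Q_j(x)$ is a cube of side $2^{-j}$ containing $0$. Because of the shift $b$, the position of $0$ in $Q$ is uniform and independent of $g$.

**Lemma 2.** *There is a constant $c=c(d)$ such that, for all $x\ne y$ and with $\lambda=2^{-j}/|x-y|$,*
$$\mathbb P\big(y\in T_j(x)\big)\lesssim\lambda^n\qquad\text{and}\qquad \mathbb P\big(y\in T_j(x)\big)=c\lambda^n+O(\lambda^s).$$

*Proof.* If $\lambda>1/(2\sqrt n)$, both claims are trivial, since $1\lesssim\lambda^n\lesssim\lambda^s$. Otherwise, condition on $Q$. The vector $\omega=g\pi_x(y)$ is uniform on $S^n$, so $P\omega$ has density $c(1-|u|^2)^{-1/2}$ on the unit ball of $\mathbb R^n$. The event $y\in T_j(x)$ says that $P\omega$ lies in $Q/|x-y|$, a cube of side $\lambda$ containing $0$. On this cube the density is $c+O(\lambda^2)$. So the probability is $c\lambda^n+O(\lambda^{n+2})$, and $\lambda^{n+2}\le\lambda^s\le\lambda^n$. $\square$

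Define
$$f_j(x)=2^{jn}\mu(T_j(x)),\qquad h_j=f_j-f_{j-1},\qquad M(x)=1+\sum_{j\ge1}\|h_j(x)\|_p .$$
The functions $f_j$ and $h_j$ are constant on each $T\in\mathcal T_j$, and we write $f_j(T)$ and $h_j(T)$ for their values. The function $M$ is Borel by Fubini's theorem. Since $f_0\le1$, we have $\|f_j(x)\|_p\le M(x)$ for all $j$.

Steps 1 and 2 show that $\dim_{\rm H}\{M=\infty\}\le t$. Step 3 shows that $\mathcal S_p(\mu)\subset\{M=\infty\}$.

### Step 1: a variance computation

The value of $f_{j-1}$ on a tube is the mean of the values of $f_j$ on its children. So the formula "variance equals mean square minus squared mean" gives
$$2^{-jn}\sum_{T\in\mathcal T_j}h_j(T)^2=V_j-V_{j-1},\qquad V_j:=2^{-jn}\sum_{T\in\mathcal T_j}f_j(T)^2=2^{jn}\sum_{T\in\mathcal T_j}\mu(T)^2 .$$
By Lemma 2,
$$\mathbb EV_j=2^{jn}\iint\mathbb P\big(y\in T_j(x)\big)\,d\mu(x)\,d\mu(y)=c\,I_n(\mu)+O\big(2^{j(n-s)}I_s(\mu)\big).$$
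The main term is finite and does not depend on $j$, so it cancels in $\mathbb EV_j-\mathbb EV_{j-1}$. Hence
$$\mathbb E\sum_{T\in\mathcal T_j}h_j(T)^2\lesssim 2^{j(2n-s)}I_s(\mu).\tag{1}$$

### Step 2: Hölder's inequality

Let $\nu$ be a probability measure with $I_t(\nu)<\infty$. Put $U(x)=\int|x-y|^{-t}\,d\nu(y)$ and $r=p/(2-p)=n/t$. Minkowski's integral inequality and Lemma 2 give
$$\|\nu(T_j(x))\|_r\le\int\mathbb P\big(y\in T_j(x)\big)^{t/n}\,d\nu(y)\lesssim2^{-jt}U(x).\tag{2}$$

The $\nu$-null tubes of $\mathcal T_j$ have $\nu$-null union. So, for $\nu$-almost every $x$, we have $\nu(T_j(x))>0$ almost surely. For such $x$, Hölder's inequality with exponents $2/p$ and $2/(2-p)$ gives
$$\|h_j(x)\|_p^2\le \mathbb E\left[\frac{h_j(x)^2}{\nu(T_j(x))}\right]\cdot\|\nu(T_j(x))\|_r .$$

When the first factor is integrated against $\nu$, the masses $\nu(T)$ cancel, and the result is at most the left side of (1). By (2), the second factor has integral $\lesssim2^{-jt}I_t(\nu)$. Taking square roots and applying Cauchy–Schwarz, we obtain
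$$\Big(\int\|h_j(x)\|_p\,d\nu(x)\Big)^2\lesssim2^{j(2n-s-t)}I_s(\mu)I_t(\nu).\tag{3}$$

Since $t>2n-s$, the right side decays geometrically in $j$. Thus $\int M\,d\nu<\infty$ for every such $\nu$. By Frostman's lemma, $\dim_{\rm H}\{M=\infty\}\le t$.

### Step 3: tubes contain cones

Fix $x$ with $M(x)<\infty$. The direction $e=g^{-1}(0,\dots,0,1)$ of the tubes has distribution $\sigma$. Since $Pge=0$,
$$|Pg(y-x)|\le|y-x|\,|\pi_x(y)-e| .$$
With probability $2^{-n}$, independently of $g$, the cube $Q_j(x)$ contains the ball $B(0,2^{-j-2})$. In that case
$$f_j(x)\ge F_j(e):=2^{jn}\mu\Big\{y:\ |\pi_x(y)-e|<\frac{2^{-j-2}}{|y-x|}\Big\}.$$
Therefore $\|F_j\|_{L^p(\sigma)}\lesssim\|f_j(x)\|_p\le M(x)$.

The measure of a spherical cap of radius $\rho$ is asymptotic to a constant times $\rho^n$ as $\rho\to0$. So for continuous $\varphi\ge0$ on $S^n$, Fubini's theorem and Fatou's lemma give
$$\int\frac{\varphi(\pi_x(y))}{|y-x|^n}\,d\mu(y)\lesssim\liminf_{j\to\infty}\int\varphi F_j\,d\sigma\lesssim M(x)\,\|\varphi\|_{L^{p'}(\sigma)},$$
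where $p'=p/(p-1)$. With $d\mu_x(y)=|y-x|^{-n}\,d\mu(y)$, this says that $\pi_x\mu_x$ has a density satisfying
$$\|\pi_x\mu_x\|_{L^p(\sigma)}\lesssim M(x).\tag{4}$$
Since $\mu$ has compact support, it is at most a constant multiple of $\mu_x$. Hence $x\notin\mathcal S_p(\mu)$, and Theorem 1 is proved. $\blacksquare$

## 3. Complements

Implicit constants may now also depend on $p$.

### 3.1. Orponen's quantitative inequality

Applications to distance sets use an inequality from inside Orponen's proof. It follows from Section 2 as well.

**Corollary 3.** *Let $\mu$ and $\nu$ be finite measures supported in the unit ball, and let $1<p<\min\{2-t/n,\ t/(2n-s)\}$. Then*
$$\int\|\pi_x\mu_x\|_{L^p(\sigma)}^p\,d\nu(x)\lesssim I_s(\mu)^{p/2}I_t(\nu)^{1/2}.$$

*Proof.* Put $\tau=t/p$. The hypotheses give $2n-s<\tau<n$ and $p<2n/(n+\tau)$. Apply (3) and (4) with $\tau$ in place of $t$. Probability measures in the unit ball have energy $\gtrsim1$, so by homogeneity
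$$\int\|\pi_x\mu_x\|_{L^p(\sigma)}\,d\nu'(x)\lesssim I_s(\mu)^{1/2}I_\tau(\nu')^{1/2}$$
for every finite measure $\nu'$ in the unit ball. Take $d\nu'=\psi\,d\nu$, where $\psi\ge0$ and $\|\psi\|_{L^{p'}(\nu)}=1$. As in [O1], Hölder's inequality gives $I_\tau(\nu')\le I_t(\nu)^{1/p}$. Now take the supremum over $\psi$. $\square$

Liu obtains the displayed inequality for $\nu'$ also at the endpoint $\tau=2n-s$. Our geometric series does not reach that endpoint, which is not needed for Theorem 1 or Corollary 3.

### 3.2. A wider range of $p$ for $d\ge3$

Write $\varepsilon=s-n\in(0,1)$. The range in Theorem 1 is $p<1+\varepsilon/(2n-\varepsilon)$. The following range is strictly larger whenever $d\ge3$, and to my knowledge it is new.

**Proposition 4.** *If $1<p<1+\dfrac{\varepsilon}{2+\varepsilon}$, then $\dim_{\rm H}\mathcal S_p(\mu)\le2n-s$.*

*Proof.* The hypothesis says that $r=p/(2-p)$ satisfies $1<r<1+\varepsilon$. We may therefore take any $t$ with $2n-s<t<n+1-r$. The relation $r=n/t$ was used only in (2). So it suffices to prove
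$$\|\nu(T_j(x))\|_r\lesssim2^{-jt}$$
when $\nu(B(z,\rho))\lesssim\rho^t$ for all $z$ and $\rho$. Here constants may depend on $\nu$.

The ball $B(x,2^{-j})$ has mass $\lesssim2^{-jt}$. For $k\ge1$, let $w_k$ be the $\nu$-measure of
$$\{y\in T_j(x):\ 2^{k-1-j}<|y-x|\le2^{k-j}\}.$$
This set is covered by $O(2^k)$ balls of radius $2^{-j}$, so $w_k\lesssim2^k2^{-jt}$. Lemma 2 gives $\mathbb Ew_k\lesssim2^{-kn}2^{(k-j)t}$. Consequently
$$\mathbb Ew_k^r\lesssim(2^k2^{-jt})^{r-1}\,\mathbb Ew_k\lesssim2^{-jtr}\,2^{-k(n+1-r-t)} .$$
Since $n+1-r-t>0$, we get $\sum_k\|w_k\|_r\lesssim2^{-jt}$, as required. $\square$

### 3.3. A restriction on $p$ is necessary

**Proposition 5.** *If $p>1+\dfrac{\varepsilon}{2-\varepsilon}$, there is a compactly supported $\mu$ with $I_s(\mu)<\infty$ and*
$$\dim_{\rm H}\big(\mathcal S_p(\mu)\setminus\operatorname{spt}\mu\big)\ge n>2n-s .$$

*Proof.* Let $d\mu(y)=y_d^{-1/p}\,dy$ on $(0,1)^d$. Integrating out the first $n$ coordinates gives
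$$I_s(\mu)\lesssim\int_0^1\!\!\int_0^1\frac{du\,dv}{(uv)^{1/p}|u-v|^{\varepsilon}}=2\int_0^1u^{1-2/p-\varepsilon}\,du\int_0^1\frac{d\theta}{\theta^{1/p}(1-\theta)^{\varepsilon}} .$$
This is finite because $2/p+\varepsilon<2$.

Now fix $x\notin[0,1]^d$ with $x_d=0$. The slab $\{0<y_d<\eta\}$ has $\mu$-measure comparable to $\eta^{1-1/p}$. The map $\pi_x$ sends its intersection with the cube into a band of $\sigma$-measure $O_x(\eta)$. By Hölder's inequality, an $L^p$ density would give this band mass $o(\eta^{1-1/p})$ as $\eta\to0$. Hence every such $x$ belongs to $\mathcal S_p(\mu)$. $\square$

For $d=2$, the thresholds in Theorem 1 and Proposition 5 both equal $2/(3-s)$. In every dimension Proposition 5 applies to $p=2$. So the reduction from $L^2$ to a smaller $L^p$, which Orponen asked about in [O1], is necessary. For $d\ge3$, a gap remains between Propositions 4 and 5.
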